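\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\St}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Signed enumeration of ribbon tableaux on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The signed Schensted correspondence of Gouyou-Beauchamps and Nadeau is shown to be one member of a family indexed by surfaces, the one attached to the annulus. In general, covers of a surface correspond to tuples of ribbon tableaux and hook tableaux of a common shape. This proves bijectively the Frobenius formula for the symmetric group, in every genus, orientable or not. In large genus we remove the involution principle and obtain a correspondence computable in polynomial time.
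\end{abstract}

\maketitle

\section{Introduction}

The Schensted correspondence~\cite{Sch} encodes a permutation by two standard tableaux of one shape. Knuth~\cite{Knu} extended it to semistandard tableaux, and Stanton and White~\cite{StW} to tableaux made of ribbons of a fixed size. Fomin~\cite{Fom} explained how such correspondences arise from local rules.

When the ribbons have different sizes, signs appear. White~\cite{Wh1} treated this case under restrictions on the sizes. Gouyou-Beauchamps and Nadeau~\cite{GN} lifted the restrictions, using local rules and the involution principle of Garsia and Milne~\cite{GM}. Their main theorem is a content preserving signed bijection between hook permutations and \emph{pairs} of ribbon tableaux. Their second theorem is a signed bijection between hook involutions and \emph{single} ribbon tableaux.\medskip

We will extend these correspondences to any number of tableaux. The starting point is that a hook permutation is a cover of an annulus, with marked points on the boundary. We replace the annulus by any compact surface with boundary other than the disc. On the other side of the correspondence there is then one ribbon tableau for each boundary circle, together with $e$ hook tableaux, where $-e$ is the Euler characteristic. The two theorems of~\cite{GN} concern exactly the two surfaces with $e=0$, the annulus and the M\"obius band.

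The resulting identity is the classical formula of Frobenius; what is new is the correspondence. The usual proof rests on Schur's lemma and on divisions by $n!$ and by the degrees of the characters. Here nothing is divided, and the hook lengths are produced one at a time by a new local rule. We also obtain a correspondence without signs for semistandard tableaux, which covers closed surfaces. Like that of~\cite{GN}, these constructions use the involution principle. We show that it can be dispensed with when the genus is large.\medskip

The paper is organized as follows. Sections~\ref{s:rib}, \ref{s:sign} and~\ref{s:cov} define tableaux, signed bijections and covers. The results are stated in Section~\ref{s:res}. Section~\ref{s:loc} lists the local rules, whose verification is postponed to the appendices, and Section~\ref{s:bij} assembles them into global correspondences. Section~\ref{s:large} deals with large genus, and Section~\ref{s:ext} with what remains open.

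\section{Ribbons}\label{s:rib}

\subsection{Definitions}
We write $[n]=\{1,\dots,n\}$, and we compose permutations from right to left. A partition $\la$ is identified with its set of cells $(i,j)$, $1\le j\le\la_i$, and $\la'$ is its conjugate. We write $\la\unlhd\mu$ if $\la_1+\dots+\la_m\le\mu_1+\dots+\mu_m$ for all $m$. We write $\la\succ\mu$ if $\la/\mu$ is a horizontal strip, possibly empty.

A \emph{ribbon} is a nonempty connected skew shape without $2\times2$ square. Its \emph{height} is its number of rows minus one, and its sign $\eps$ is $-1$ raised to the height. Let $c=(c_1,\dots,c_\ell)$ be a composition of $|\la|$. A \emph{ribbon tableau} of shape $\la$ and content $c$ is a chain $\emptyset=\la^0\subset\dots\subset\la^\ell=\la$ in which $\la^i/\la^{i-1}$ is a ribbon of size $c_i$. Its sign is the product of the signs of its ribbons. These tableaux form the set $RT(\la,c)$. We write $SYT(\la)=RT(\la,1^{|\la|})$, and $SSYT(\la,\alpha)$ for the semistandard tableaux of content $\alpha$.

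The \emph{hook} $Hk(u)$ of a cell $u$ of $\la$ consists of $u$, the cells below it in its column, and the cells to its right in its row.

\begin{definition}
A \emph{hook tableau} of shape $\la$ is the choice of an element of $Hk(u)$ for each cell $u$ of $\la$.
\end{definition}

These objects, familiar from~\cite{NPS}, form a set $HT(\la)$. Its cardinality $H_\la$ is the product of the hook lengths.

\subsection{Beads}
Place a \emph{bead} at each integer $\la_i-i$, $i\ge1$. The other integers are the \emph{holes}; they are the numbers $j-1-\la'_j$, $j\geq 1$. Adding or removing a ribbon of size $k$ amounts to moving a bead by $k$ or $-k$ into a hole, and the height is the number of beads jumped over~\cite[\S2.7]{JK}, \cite[Appendix A]{GN}.

For a word $\omega$ of nonzero integers, let $W(\omega;\la,\mu)$ be the set of \emph{walks} from $\la$ to $\mu$ whose successive moves have the lengths listed in $\omega$. The sign of a walk is the product of the signs of its ribbons. Equivalently, it is the sign of the permutation by which the walk reorders the beads. We write $W(\omega;\la,\cdot)$ when the endpoint is free.

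\section{Signed sets and signed bijections}\label{s:sign}

A \emph{signed set} is a finite set $A=A^+\sqcup A^-$. Sets are positive unless a sign is specified, and signs multiply in Cartesian products.

\begin{definition}
A \emph{signed bijection} between $A$ and $B$ is a bijection $A^+\sqcup B^-\to A^-\sqcup B^+$.
\end{definition}

This is the same as an involution on each of $A$ and $B$, sign reversing outside its fixed points, together with a sign preserving bijection between the two sets of fixed points. If $A$ is positive, its involution is the identity. If both sets are positive, we have an ordinary bijection.

Our sets come in families depending on parameters. A signed bijection is \emph{elementary} if it, its inverse, the signs, and membership in the two sets can be computed in time polynomial in the parameters. We write $A\approx B$ when we have constructed a \emph{chain} $A=A_0,A_1,\dots,A_t=B$ of polynomial length, with an elementary signed bijection between any two consecutive sets. This relation is symmetric and transitive. It is compatible with multiplication by a signed set, and with disjoint unions, shorter chains being padded with identities.\medskip

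\textbf{The involution principle.} Let $Z=A_1\sqcup\dots\sqcup A_{t-1}$ be the \emph{interior} of a chain. The union of the $t$ signed bijections is a bijection
\begin{equation}\label{e:Psi}
\Psi:\ A^+\sqcup B^-\sqcup Z\longrightarrow A^-\sqcup B^+\sqcup Z .
\end{equation}
Start in $A^+\sqcup B^-$ and apply $\Psi$ until the result is outside $Z$. This happens because $\Psi$ is injective and $Z$ is finite, and the process is inverted by iterating $\Psi^{-1}$. We get a signed bijection between $A$ and $B$; see~\cite{GM,FP}. When we call a signed bijection \emph{explicit}, we mean that it is obtained in this way from a chain that we describe. The signed bijections of~\cite{GN} are of this kind.

The number of iterations may be large. None is needed if both sides have room to store $Z$.

\begin{lemma}\label{l:absorb}
Let $A\approx B$ by a chain with interior $Z$. Suppose that $Z$ is injected into $[M]$, and that the injection, its inverse and membership in its image are computable in polynomial time. If $\log M$ is polynomially bounded, there is an elementary signed bijection between $A\sqcup[M]$ and $B\sqcup[M]$.
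\end{lemma}

\begin{proof}
Identify $Z$ with its image, and extend \eqref{e:Psi} by the identity of $[M]\setminus Z$.
\end{proof}

\textbf{Signed sets over $\St_n$.} These are signed sets in which each element has a \emph{value} in $\St_n$. The elements of value $\s$ form the \emph{fibre} $A[\s]$, and $A\approx B$ now means $A[\s]\approx B[\s]$ for all $\s$. The \emph{product} $AB$ is $A\times B$, with values multiplied in this order. If $T$ is an ordinary signed set, $T\times A$ takes its values from $A$. Since each fibre of $AC$ or $CA$ is a disjoint union of fibres of $A$ indexed by $C$, the relation $A\approx B$ implies $AC\approx BC$ and $CA\approx CB$.

\section{Framed covers and colored covers}\label{s:cov}

\subsection{Framed covers}
For $\s\in\St_n$, let $\cyc(\s)$ be the composition listing the lengths of the cycles of $\s$, ordered by their smallest elements. For a composition $c$ of $n$ let
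\[\pi_c=(1,\dots,c_1)(c_1+1,\dots,c_1+c_2)\cdots,\]
so that $\cyc(\pi_c)=c$. We write $[a,b]=aba^{-1}b^{-1}$.

Let $S$ be the compact connected surface with $g$ handles, $h$ cross-caps and $r\ge1$ boundary circles. Its Euler characteristic is $-e$, where
\[e=2g+h+r-2 .\]
Thus $e\ge0$ unless $S$ is the disc.

\begin{definition}
Let $\mathbf c=(c^1,\dots,c^r)$ be compositions of $n$, and put $\pi_i=\pi_{c^i}$. A \emph{framed cover} of $S$ with contents $\mathbf c$ is a family $(a_i,b_i)_{i\le g}$, $(x_i)_{i\le h}$, $(t_i)_{i<r}$ of elements of $\St_n$ such that
\begin{equation}\label{e:cov}
\prod_{i=1}^g[a_i,b_i]\ \prod_{i=1}^h x_i^2\ \prod_{i=1}^{r-1}t_i\pi_it_i^{-1}=\pi_r .
\end{equation}
These form the set $\Cov_S(\mathbf c)$.
\end{definition}

Only this definition is used below, but let us explain the name. Take an $n$-sheeted covering of $S$, connected or not. Number the circles lying over the $i$th boundary circle, let $c^i$ list their degrees, and mark on each of them a point over the base point. This identifies the fibre with $[n]$, so that the boundary monodromy is $\pi_i$. The $t_i$ transport fibres between base points, and for suitable orientations of the boundary circles, \eqref{e:cov} is the relation of the fundamental group.

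For the annulus, \eqref{e:cov} reads $t\pi_1t^{-1}=\pi_2$. Such a $t$ matches the cycles of $\pi_1$ with cycles of $\pi_2$ of the same lengths, and chooses one of $k$ rotations for each cycle of length $k$. Read the rotation as the height of a hook shape of size $k$: we obtain a \emph{hook permutation} of~\cite{GN} with contents $c^1,c^2$. For the M\"obius band, \eqref{e:cov} reads $x^2=\pi_1$. These square roots correspond to the \emph{hook involutions} that survive the cancellation made in~\cite[\S4 and \S9]{GN}.

\subsection{Colored covers}
Let $\alpha$ be a composition of $n$. An \emph{$\alpha$-colored permutation} is a pair $(\s,F)$, where $\s\in\St_n$, and $F$ is a function on $[n]$ that takes $\alpha_j$ times the value $j$ and satisfies $F\s=F$.

\begin{definition}
Let $S$ have $g$ handles, $h$ cross-caps and $s\ge0$ boundary circles. A \emph{colored cover} of $S$ with contents $\alpha^1,\dots,\alpha^s$ consists of permutations $(a_i,b_i)_{i\le g}$, $(x_i)_{i\le h}$ and $\alpha^i$-colored permutations $(\s_i,F_i)_{i\le s}$ such that $\prod_i[a_i,b_i]\prod_i x_i^2\prod_i\s_i=1$.
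\end{definition}

\section{Main results}\label{s:res}

\begin{theorem}\label{t:main}
Let $S$ be a compact connected surface with $r\ge1$ boundary circles and Euler characteristic $-e\le0$, and let $c^1,\dots,c^r$ be any compositions of $n$. There is an explicit signed bijection between $\Cov_S(\mathbf c)$ and
\[
\Tab_S(\mathbf c)=\bigsqcup_{\la\vdash n}RT(\la,c^1)\times\dots\times RT(\la,c^r)\times HT(\la)^e .
\]
\end{theorem}

In other words, there is a content preserving, sign reversing involution on tuples of tableaux, whose fixed points are positive and in bijection with framed covers. The main theorem of~\cite{GN} is the case of the annulus, with $c^1$ and $c^2$ of equal length.

By the Murnaghan--Nakayama rule, the sum of the signs over $RT(\la,c)$ is the character value $\chi^\la(\pi_c)$. We thus have a bijective proof of the formula of Frobenius and Schur (see~\cite{FS} and~\cite[Appendix A]{LZ}):

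\begin{corollary}
$|\Cov_S(\mathbf c)|=\sum_{\la\vdash n}H_\la^{\,e}\,\chi^\la(\pi_1)\cdots\chi^\la(\pi_r)$.
\end{corollary}

For example, take the sphere with three holes and $c^1=c^2=c^3=(3)$. There are $9$ framed covers, and the shapes $(3)$, $(2,1)$, $(1^3)$ contribute $6-3+6$.

The second result has no signs in its statement.

\begin{theorem}\label{t:col}
Let $S$ be any compact connected surface other than the sphere, with $g$ handles, $h$ cross-caps and $s\ge0$ boundary circles. There is an explicit bijection between its colored covers with contents $\alpha^1,\dots,\alpha^s$ and
\[
\bigsqcup_{\la\vdash n}SYT(\la)\times\prod_{i=1}^sSSYT(\la,\alpha^i)\times HT(\la)^{2g+h+s-1}.
\]
\end{theorem}

For the disc and the projective plane, the two sides are those of Schensted's correspondences for words and for involutions. For $s=0$ the theorem encodes all homomorphisms from the fundamental group of a closed surface to $\St_n$ by tableaux.

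The last result removes the involution principle. Recall that every surface can be presented with $h\le2$.

\begin{theorem}\label{t:poly}
There is an absolute constant $C$ with the following property. If $n\ge4$, $h\le2$ and $g\ge C\,r\,n^2\log n$, then for all contents there is a signed bijection between $\Cov_S(\mathbf c)$ and $\Tab_S(\mathbf c)$ that is computable, together with its inverse, in time polynomial in $n$, $r$ and $g$.
\end{theorem}

\section{Local rules}\label{s:loc}

The first rules exchange two consecutive operations on a partition. Parts (a)--(c) restate rules of~\cite{Wh1,StW,ShW,GN}. All four are proved in Appendix~\ref{a:beads}.

\begin{proposition}\label{p:loc}
Let $\la,\mu$ be partitions.
\begin{itemize}
\item[(a)] If $k$, $l$ and $k+l$ are nonzero, then $W(k,l;\la,\mu)\approx W(l,k;\la,\mu)$.
\item[(b)] Let $k>0$. Then $W(k,-k;\la,\mu)\approx W(-k,k;\la,\mu)$ if $\la\ne\mu$, and $W(k,-k;\la,\la)\approx W(-k,k;\la,\la)\sqcup[k]$.
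\item[(c)] Let $k>0$. Then $W(k;\la,\cdot)\approx W(-k;\la,\cdot)\sqcup O$, where $O$ is one point if $k$ is odd, and is empty otherwise.
\item[(d)] Let $k>0$. Let $\mathcal U$ be the set of $\xi\succ\mu$ such that $\xi/\la$ is a ribbon of size $k$, and $\mathcal D$ the set of $\kappa\prec\la$ such that $\mu/\kappa$ is a ribbon of size $k$, both signed by these ribbons. Then $\mathcal U\approx\mathcal D\sqcup O$, where $O$ is one point if $\la\succ\mu$, and is empty otherwise.
\end{itemize}
\end{proposition}

The next rule is the one that creates hooks. Fix $\la$. Order its cells column by column from left to right, each column being read from bottom to top. Let $D$ be a final segment of this order. Define $Y(D)$ as the set of triples $(p,q,F)$ such that
\begin{itemize}
\item $p$ and $q$ are permutations of $D$, with $p$ preserving each row and $q$ each column;
\item $F$ is an integer function on $D$, with $1\le F(i,j)\le\la'_j$;
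\item $F$ is constant on the cycles of $pq$.
\end{itemize}
The sign of $(p,q,F)$ is $\sgn q$.

\begin{proposition}\label{p:cell}
Let $u$ be the first cell of $D$. There is an elementary signed bijection between $Y(D)$ and $Hk(u)\times Y(D\setminus u)$. Consequently $Y(\la)\approx HT(\la)$.
\end{proposition}

The rule is described and checked in Appendix~\ref{a:cell}.

\section{Bijective approach}\label{s:bij}

We will use the following signed sets over $\St_n$:
\begin{itemize}
\item $X_\la$, whose fibre at $\s$ is $RT(\la,\cyc\s)$;
\item $K_\pi$, the set of all $t\in\St_n$, with value $t\pi t^{-1}$;
\item $\Sq$, the set of all $x\in\St_n$, with value $x^2$;
\item $\Com$, the set of all $(a,b)\in\St_n^2$, with value $[a,b]$;
\item $\Col_\alpha$, the set of $\alpha$-colored permutations $(\s,F)$, with value $\s$.
\end{itemize}
Sets of covers are fibres of products of the last four. We will expand each of these four in terms of the $X_\la$, and learn how to multiply the $X_\la$. All unions over shapes range over partitions of $n$.

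\subsection{Boundary circles and cross-caps}

\begin{proposition}\label{p:exp}
We have
\[
K_\pi\approx\bigsqcup_\la X_\la[\pi]\times X_\la,\qquad
\Sq\approx\bigsqcup_\la X_\la,\qquad
\Col_\alpha\approx\bigsqcup_\la SSYT(\la,\alpha)\times X_\la .
\]
\end{proposition}

The first two relations are essentially the two theorems of~\cite{GN}. We need the first one for contents of unequal lengths as well, so we include the argument.

\begin{proof}
We work in the fibre at $\s$. Let $\cyc\s=(d_1,\dots,d_m)$ and $\cyc\pi=(c_1,\dots,c_\ell)$.

In the first relation the right side is $W(c_1,\dots,c_\ell,-d_m,\dots,-d_1;\emptyset,\emptyset)$. Move the letter $-d_m$ to the left by rules (a) and (b). At each letter $c_i=d_m$ an extra term appears, in which both letters are deleted, and in which we record $i$ and an element of $[d_m]$. The term in which $-d_m$ reaches the front is empty, since no ribbon can be removed from $\emptyset$. Repeat with $-d_{m-1},\dots,-d_1$. In the end the word is empty, because its sum is always zero. What is left is a length preserving matching between the cycles of $\pi$ and those of $\s$, with a rotation for each pair. This is $K_\pi[\s]$.

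In the second relation the right side is $W(d_1,\dots,d_m;\emptyset,\cdot)$. Put $k=d_m$ and apply rule (c) to the last step. It becomes $-k$, with an extra term in which it is deleted if $k$ is odd. Move $-k$ to the left as before: it disappears together with some $d_i=k$, in $k$ ways. These are exactly the possible behaviours of a square root $x$ of $\s$ on the last cycle. Indeed $x$ commutes with $\s$ and acts as an involution on its cycles. If $x$ preserves the last cycle, it acts there as $\s^j$ with $2j\equiv1\pmod k$. Otherwise it exchanges that cycle with another of length $k$, and it is determined on both by the image of one point, which is arbitrary. Repeating with the remaining cycles gives $\Sq[\s]$.

In the third relation the right side consists of the paths that start at $\emptyset$, add ribbons of sizes $d_1,\dots,d_m$, and return to $\emptyset$ by removing horizontal strips of sizes $\dots,\alpha_2,\alpha_1$. Move the last ribbon to the right by rule (d). It cannot reach the end, since the path ends at $\emptyset$. So it is absorbed by some strip, say the $j$th, whose size decreases by $d_m$. We then give the last cycle the color $j$, and repeat. When no ribbon is left, all strips must be empty. What remains is $\Col_\alpha[\s]$.
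\end{proof}

\subsection{From tableaux to colorings}
Call $F:[n]\to[n]$ a \emph{$\la$-function} if there is $w\in\St_n$ with
\begin{equation}\label{e:w}
|F^{-1}(w(i))|-w(i)=\la_i-i\qquad(i\in[n]).
\end{equation}
This $w$ is unique, and we put $\eps(F)=\sgn w$. Let $\cM_\la$ be the set of pairs $(\s,F)$ where $F$ is a $\la$-function and $F\s=F$, with value $\s$ and sign $\eps(F)$. Let $\cN_\la$ be the set $\cM_{\la'}$ with the sign $\sgn(\s)\eps(F)$ instead.

\begin{lemma}\label{l:JT}
$X_\la\approx\cM_\la$ and $X_\la\approx\cN_\la$.
\end{lemma}

\begin{proof}
Given $(\s,F)\in\cM_\la$, start with bead number $j$ at $-j$. Go through the cycles of $\s$ in order, and for each cycle move the bead given by $F$ to the right by the length of the cycle. By \eqref{e:w} we end with the beads of $\la$, reordered by $w$.

Suppose that at some moment two beads $j,j'$ occupy the same place. Take the first such moment, and exchange the values $j,j'$ of $F$ on all later cycles. This exchanges the final positions of the two beads, so it is a sign reversing involution. The remaining pairs are ribbon tableaux, with the right sign. Each tableau occurs once, because the places below $-n$ are occupied in all partitions of size at most $n$, so that only the first $n$ beads can move.

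Transposing a ribbon of size $k$ multiplies its sign by $(-1)^{k-1}$. Hence transposition maps $X_\la[\s]$ onto $X_{\la'}[\s]$ and multiplies signs by $\sgn\s$. The second relation follows.
\end{proof}

\begin{lemma}\label{l:dom}
Let $F$ be a $\la$-function and $G$ a $\mu'$-function such that $(F,G):[n]\to[n]^2$ is injective. Then $\la\unlhd\mu$. If $\la=\mu$, then $(F,G)$ is a bijection onto the cells of $\la$, and $\eps(F)=\eps(G)=1$.
\end{lemma}

\begin{proof}
Let $w,w'$ be the permutations attached to $F,G$. Fix $m\in[n]$, and put $s=\mu_m$, $I=w([m])$, $J=w'([s])$. By \eqref{e:w} we have $|F^{-1}(I)|\ge\la_1+\dots+\la_m$, with equality only if $I=[m]$. Likewise $|G^{-1}(J)|\ge\mu'_1+\dots+\mu'_s$, with equality only if $J=[s]$. At most $ms$ points are sent to $I\times J$, so
\[
\sum_{i\le m}\la_i\le|F^{-1}(I)|\le ms+n-|G^{-1}(J)|\le ms+\sum_{j>s}\mu'_j=\sum_{i\le m}\mu_i .
\]
If $\la=\mu$, these are equalities, so the image of $(F,G)$ contains $[m]\times[\la_m]$ for every $m$. The image is therefore $\la$, and $w=w'=1$.
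\end{proof}

\subsection{The product rule}

\begin{proposition}\label{p:prod}
$X_\la X_\mu\approx\emptyset$ if $\la\ne\mu$, and $X_\la X_\la\approx HT(\la)\times X_\la$.
\end{proposition}

\begin{proof}
Identify $[n]$ with the cells of $\la$, read row by row. Let $\mathcal R$ and $\mathcal C$ be the groups of permutations preserving each row and each column. The row index is a $\la$-function, and the column index is a $\la'$-function.\smallskip

\emph{Step 1.} Suppose that $\la\not\unlhd\mu$ or $\la=\mu$. By Lemma~\ref{l:JT}, $X_\la X_\mu\approx\cM_\la\cN_\mu$. An element $(\s,F,\tau,G)$ of the latter set has value $\s\tau$ and sign $\eps(F)\eps(G)\sgn\tau$. If $(F,G)$ is not injective, let $\theta$ be the transposition of the lexicographically first two points with the same image, and replace $(\s,\tau)$ by $(\s\theta,\theta\tau)$. This involution preserves the value and reverses the sign. By Lemma~\ref{l:dom}, nothing remains if $\la\not\unlhd\mu$. If $\mu\not\unlhd\la$, the same involution cancels all of $\cN_\la\cM_\mu$. This proves the first relation.

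If $\la=\mu$, then in each remaining element $(F,G)$ is a bijection $t^{-1}$ from $[n]$ to the cells. The conditions $F\s=F$ and $G\tau=G$ say that $\s=tpt^{-1}$ and $\tau=tqt^{-1}$ with $p\in\mathcal R$, $q\in\mathcal C$. So $X_\la X_\la\approx\bigsqcup_{p,q}K_{pq}$, where the term $(p,q)$ has the sign $\sgn q$. Proposition~\ref{p:exp} now gives
\begin{equation}\label{e:J}
X_\la X_\la\approx\bigsqcup_\nu J_\nu\times X_\nu,\qquad
J_\nu=\bigsqcup_{p\in\mathcal R,\ q\in\mathcal C}X_\nu[pq],
\end{equation}
where signs in the term $(p,q)$ of $J_\nu$ are multiplied by $\sgn q$.\smallskip

\emph{Step 2.} Suppose that $\la\not\unlhd\nu$. Replace $X_\nu$ by $\cN_\nu$ in $J_\nu$. We obtain the triples $(p,q,G)$ where $G$ is a $\nu'$-function with $Gpq=G$, and the sign is $\eps(G)\sgn p$. By Lemma~\ref{l:dom}, $G$ takes the same value at two cells of some row. Let $\theta$ transpose the first such pair. Then $p\mapsto\theta p$ is a sign reversing involution, so $J_\nu\approx\emptyset$.

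Suppose that $\nu\not\unlhd\la$ or $\nu=\la$. Replace $X_\nu$ by $\cM_\nu$. We obtain the triples $(p,q,F)$ where $F$ is a $\nu$-function with $Fpq=F$, and the sign is $\eps(F)\sgn q$. If $F$ takes the same value at two cells of some column, let $\theta$ transpose the first such pair, and apply the sign reversing involution $q\mapsto q\theta$. By Lemma~\ref{l:dom}, nothing remains if $\nu\not\unlhd\la$. Thus $J_\nu\approx\emptyset$ for all $\nu\neq\la$.\smallskip

\emph{Step 3.} For $\nu=\la$, Lemma~\ref{l:dom} shows that in the remaining triples $F$ maps the $j$th column bijectively onto $[\la'_j]$, for every $j$. Conversely, any such $F$ is a $\la$-function with $\eps(F)=1$. Now the involution $q\mapsto q\theta$ also acts on $Y(\la)$, and it leaves exactly the same triples, with the same signs. So $J_\la\approx Y(\la)\approx HT(\la)$ by Proposition~\ref{p:cell}. Substituting in \eqref{e:J} ends the proof.
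\end{proof}

\begin{corollary}\label{c:com}
$\Com\approx\bigsqcup_\la HT(\la)\times X_\la$.
\end{corollary}

\begin{proof}
Let $\{b^{-1}\}$ be one positive point of value $b^{-1}$. Then
\[
\Com=\bigsqcup_bK_b\{b^{-1}\}\approx\bigsqcup_\la\bigsqcup_bX_\la[b]\times X_\la\{b^{-1}\}.
\]
Since $\cyc b=\cyc b^{-1}$, the inner union is $X_\la X_\la$. Apply Proposition~\ref{p:prod}.
\end{proof}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:col}}
By Proposition~\ref{p:prod}, for signed sets $A_\la,B_\la$ we have
\[
\Big(\bigsqcup_\la A_\la\times X_\la\Big)\Big(\bigsqcup_\la B_\la\times X_\la\Big)
\approx\bigsqcup_\la A_\la\times B_\la\times HT(\la)\times X_\la .
\]
Consider $\Com^g\,\Sq^hK_{\pi_1}\cdots K_{\pi_{r-1}}$. It has $g+h+r-1\ge1$ factors, which we expand by Proposition~\ref{p:exp} and Corollary~\ref{c:com}. The handles provide $g$ hook tableaux, and the multiplications provide $g+h+r-2$ more. Therefore
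\begin{equation}\label{e:all}
\Com^g\,\Sq^hK_{\pi_1}\cdots K_{\pi_{r-1}}\approx
\bigsqcup_\la\ \prod_{i<r}RT(\la,c^i)\times HT(\la)^e\times X_\la .
\end{equation}
The fibres at $\pi_r$ are $\Cov_S(\mathbf c)$ and $\Tab_S(\mathbf c)$, and Theorem~\ref{t:main} is proved.

Colored covers form the fibre at $1$ of $\Com^g\,\Sq^h\,\Col_{\alpha^1}\cdots\Col_{\alpha^s}$, which has $g+h+s\ge1$ factors. The same computation produces $2g+h+s-1$ hook tableaux, and $X_\la[1]=SYT(\la)$. Both sides are positive, so we obtain an ordinary bijection. This proves Theorem~\ref{t:col}.\qed

\subsection{Relation with previous works}
The fibre at $1$ of Proposition~\ref{p:prod} is the orthogonality of the rows of the character table, up to the hook length formula. That relation was proved bijectively by White~\cite{Wh2}, and more simply by Khanna and Loehr~\cite{KL}. Gluing surfaces requires all the fibres.

Lemma~\ref{l:JT} is the usual cancellation of colliding beads; see~\cite{Loe} for arguments of this type. Steps 1 and 2 above are bijective forms of classical arguments on Young symmetrizers~\cite{JK}. In Step 3, the sum of the signs over $J_\la$ is the scalar that appears when a Young symmetrizer is squared. It is usually found by computing a trace and dividing by the degree. Proposition~\ref{p:cell} replaces this division. It was suggested by the row by row proof of the Cayley--Capelli identity; see~\cite{FZ} for a combinatorial proof of Capelli's identity.

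There are direct bijections for factorizations in which one permutation is a long cycle, for instance~\cite{SV,BM}. They lead to trees and maps rather than to tableaux. Fang~\cite{Fan} proved bijectively the content formulas for characters at short cycles. We know of no earlier correspondence between covers and tableaux for a general surface with $e>0$.

\section{Surfaces of large genus}\label{s:large}

To prove Theorem~\ref{t:poly} we match most covers with most tuples of tableaux directly. This matched part is then used as the set $[M]$ of Lemma~\ref{l:absorb}. Let $n\ge4$, and put
\[
N=n!,\qquad L=N^2,\qquad m=n\,(n-2)!,\qquad L'=L-\frac{Nm}2=\Big(1-\frac1{2n-2}\Big)L .
\]
A \emph{numbering} of a set is a bijection onto some $[M]$ that is computable in polynomial time in both directions. Mixed radix notation gives numberings of $\St_n$, of the alternating group, and of $HT(\la)$.

The next lemma is a quantitative form of the fact that an even permutation is a product of two long cycles~\cite{Ber}.

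\begin{lemma}\label{l:good}
There is a partition $\Com=\Good\sqcup\Bad$, decidable in polynomial time, with a numbering of $\Good[\s]$ by $[m]$ for each even $\s$, and a numbering of $\Bad$ by $[L']$.
\end{lemma}

\begin{proof}
Fix an even $\s$. Choose distinct values $\gamma(1),\dots,\gamma(n-2)$ in turn, so that neither of the partial maps $\gamma$ and $\gamma\s$ contains a cycle. When $j$ values are still unused, each of the two maps forbids one of them. We allow only the $j-2$ smallest values that are not forbidden. This gives $(n-2)!$ sequences of choices.

Both partial maps now consist of two paths. Complete $\gamma$ in the unique way that makes it an $n$-cycle. Then $\gamma\s$ has at most two cycles and has the sign of $\gamma$, so it is an $n$-cycle. There are $n$ permutations $b$ with $b\gamma b^{-1}=\gamma\s$, indexed by $b(1)$, and they satisfy $[\gamma^{-1},b]=\s$. These $m$ pairs $(\gamma^{-1},b)$ form $\Good[\s]$. One tests a pair, and recovers its number, by replaying the choices.

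Thus $\Good$ is numbered by $[L-L']$, and $L-L'\le L/n$. In the lexicographic order of $\St_n^2$, the first $L/n$ pairs $(a,b)$ have $a(1)=1$, so they are bad. Exchange the $i$th pair with the $i$th good pair, for each $i\le L-L'$. This maps $\Bad$ onto the last $L'$ pairs, and so numbers it.
\end{proof}

Call the shapes $(n)$ and $(1^n)$ \emph{extreme}. They have $H_\la^2=L$. For every other shape, the hook length formula gives $H_\la=N/|SYT(\la)|\le N/2$, so that $H_\la^2\le L'$. Let $V_\la$ consist of the first $L'$ elements of $HT(\la)^2$ if $\la$ is extreme, and of all of $HT(\la)^2$ otherwise.

\begin{lemma}\label{l:bad}
$\Bad\,X_\la\approx V_\la\times X_\la$.
\end{lemma}

\begin{proof}
If $\la$ is extreme, each fibre $X_\la[\s]$ is one point, of sign $1$ for $(n)$ and $\sgn\s$ for $(1^n)$. All values in $\Bad$ are even, so the relation is given by the numbering of $\Bad$.

The same description shows that $\Good\approx[m/2]\times(X_{(n)}\sqcup X_{(1^n)})$, as $m$ is even. If $\la$ is not extreme, Proposition~\ref{p:prod} gives $\Good\,X_\la\approx\emptyset$. Hence $\Bad\,X_\la\approx\Com\,X_\la\approx HT(\la)^2\times X_\la$, by Corollary~\ref{c:com} and Proposition~\ref{p:prod}.
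\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
If $\prod_i\sgn\pi_i=-1$, there is no cover, and transposing all tableaux is a sign reversing involution of $\Tab_S(\mathbf c)$. So assume $\prod_i\sgn\pi_i=1$. Then all tuples of extreme shape are positive.

Put $k=g-1$ and $T_\la=\prod_{i<r}RT(\la,c^i)\times HT(\la)^{h+r}$, so that
\[
\Tab_S(\mathbf c)=\bigsqcup_\la T_\la\times\big(HT(\la)^2\big)^k\times X_\la[\pi_r].
\]
Let $B$ be the subset in which all $k$ pairs of hook tableaux lie in $V_\la$. Let $A$ be the set of covers in which $(a_1,b_1),\dots,(a_k,b_k)$ are all bad.\smallskip

\emph{The complements.} Consider the covers whose first good pair has index $i\le k$. Choose the earlier pairs in $\Bad$, and the later pairs and all $x_j,t_j$ freely. Then \eqref{e:cov} prescribes $[a_i,b_i]$, which is even by our assumption, and this leaves $m$ choices. So these covers are numbered by $[M_i]$, where
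\[
M_i=L'^{\,i-1}\,m\,L^{g-i}N^{h+r-1}.
\]
Consider the tuples of tableaux whose first pair outside $V_\la$ has index $i$. Their shape is extreme, and they are numbered by an interval of size
\[
2N^{h+r}L'^{\,i-1}(L-L')L^{k-i}=M_i .
\]
We may therefore identify $\Cov_S(\mathbf c)$ with $A\sqcup[M]$ and $\Tab_S(\mathbf c)$ with $B\sqcup[M]$, where $M=\sum_iM_i\ge M_1\ge L^{k-1}$.\smallskip

\emph{The chain.} Apply \eqref{e:all} with one handle, and then Lemma~\ref{l:bad} $k$ times in succession:
\[
A=\big(\Bad^k\,\Com\,\Sq^hK_{\pi_1}\cdots K_{\pi_{r-1}}\big)[\pi_r]
\approx\bigsqcup_\la T_\la\times(\Bad^kX_\la)[\pi_r]\approx B .
\]
At each position of this chain, at least $k-1$ of the $k$ factors are idle. Each of those holds an element of $\Bad$ or of $V_\la$, hence a number in $[L']$. By the constructions of Section~\ref{s:bij}, the rest of the object consists of $O(r)$ items. An item is a permutation, a function on $[n]$, a tableau, an integer at most $L$, or a walk of at most $2n$ steps with its record of deleted letters. Each item takes $O(n\log n)$ bits. The position in the chain takes $O(\log g)$ bits.

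Mixed radix notation thus injects the interior $Z$ of the chain into $[2^\beta L'^{\,k-1}]$, where $\beta=O(rn\log n+\log g)$. The image is recognized by decoding an integer and testing membership at the indicated position. Finally
\[
\frac{2^\beta L'^{\,k-1}}{M}\le2^\beta\Big(\frac{L'}L\Big)^{g-2}\le2^\beta\exp\Big(-\frac{g-2}{2n}\Big).
\]
The hypothesis on $g$ gives both $g/n\ge Crn\log n$ and $g/n\ge\sqrt{Cg}$. So the right side is at most $1$ if $C$ is large enough, and Lemma~\ref{l:absorb} concludes.
\end{proof}

\section{Open questions}\label{s:ext}

We prove no polynomial bound on the running time of Theorem~\ref{t:main} for a fixed surface. In particular, we do not know whether the annulus admits a content preserving signed bijection computable in polynomial time.

Such a bijection is unlikely to preserve shapes. If its involution did, then for $c^1=c^2=c$ its fixed points of shape $\la$ would be counted by $\chi^\la(\pi_c)^2$. Ikenmeyer, Pak and Panova~\cite{IPP} proved that this function is not in $\#\mathsf P$ unless the polynomial hierarchy collapses.

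\appendix

\section{Proof of Proposition~\ref{p:loc}}\label{a:beads}

\textbf{Rule (a).} If the bead configurations of $\la$ and $\mu$ differ in four places, the two moves involve disjoint places. We perform them in the other order, and the sign is unchanged.

Otherwise, if there is a walk at all, $\mu$ is obtained from $\la$ by moving a bead from some $z$ to $z+k+l$. Let $\eps$ be the sign of this single move. There are two possible walks with word $(k,l)$:
\begin{itemize}
\item $z\to z+k$, then $z+k\to z+k+l$. It exists if $z+k$ is a hole of $\la$, and its sign is $\eps$.
\item $z+l\to z+k+l$, then $z\to z+l$. It exists if $z+l$ is a bead of $\la$. Its sign is $-\eps$, since two beads end up exchanged compared with the single move.
\end{itemize}
The same holds for $(l,k)$, with $k$ and $l$ exchanged. If $z+k$ and $z+l$ are both holes or both beads, each side has one walk, the signs agree, and we match them. Otherwise one side is empty, and the other has two walks of opposite signs, which we pair.\smallskip

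\textbf{Rules (b) and (c).} If $\la\ne\mu$ in (b), the two moves involve disjoint places, and we exchange them.

Let $f(x)$ be the number of beads of $\la$ in $\{x,\dots,x+k-1\}$. It equals $k$ for $x\ll0$ and $0$ for $x\gg0$, and it changes by at most $1$ at each step. Fix $0\le\eta<k$. The steps of $f$ from $\eta+1$ to $\eta$ are the addable ribbons of size $k$ and height $\eta$. Its steps from $\eta$ to $\eta+1$ are the removable ones. These two kinds of steps alternate, beginning and ending with an addable ribbon. Match each removable ribbon with the next addable one of the same height. One addable ribbon of each height $0,\dots,k-1$ is left.

In (b) with $\la=\mu$ all walks are positive, and the $k$ ribbons left give $[k]$. In (c) we pair the heights $0$ and $1$, then $2$ and $3$, and so on. One positive ribbon remains exactly when $k$ is odd.\smallskip

\textbf{Rule (d).} Put $M=\la_1+\mu_1+k$. All partitions involved have at most $M$ columns. Such a partition is described by its first $M$ holes, which form an arbitrary set of $M$ integers smaller than $M$. Removing a horizontal strip moves each hole by $0$ or $1$ to the right, keeping them distinct. Adding a ribbon of size $k$ and height $\eta$ moves one hole by $k$ to the left, over $k-1-\eta$ other holes.

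Let $y_1<\dots<y_M=M-1$ be the first holes of $\la$. Let $\Omega$ be the set of $(i,\delta)\in[M]\times\{0,1\}^M$ such that the numbers
\[
z_i=y_i+\delta_i-k,\qquad z_j=y_j+\delta_j\quad(j\ne i)
\]
are the first $M$ holes of $\mu$ in some order. The sign of $(i,\delta)$ is $(-1)^{k-1}$ times the sign of the permutation that sorts $z$.

If $y_i-k=y_j$ for some $j$, exchange $\delta_i$ and $\delta_j$. This exchanges $z_i$ and $z_j$, so it reverses the sign. The other elements of $\Omega$ describe the addition of a ribbon followed by the removal of a strip. Thus $\Omega\approx\mathcal U$.

If two of the numbers $y_j+\delta_j$ coincide, then since the $z_j$ are distinct, there is just one such pair of indices, and it has the form $\{i,j\}$. Replacing $i$ by $j$ exchanges $z_i$ and $z_j$, so this is a second sign reversing involution. Among the elements it leaves, those with $\delta_M=0$ describe the removal of a strip followed by the addition of a ribbon. They form $\mathcal D$.

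It remains to consider $\delta_M=1$. Then $y_M+\delta_M=M$, which forces $i=M$ and $z_M=M-k$. As $z_1<\dots<z_{M-1}$ and $\la_1,\mu_1\le M-k$, we must have $\delta_j=\la'_j-\mu'_j$ for $j\le M-k$, and $\delta_j=1$ for $j>M-k$. Such an element exists exactly when $\la\succ\mu$. Its sorting permutation is a $k$-cycle, so it is positive. Thus $\Omega\approx\mathcal D\sqcup O$.\qed

\section{Proof of Proposition~\ref{p:cell}}\label{a:cell}

Let $u=(i,j)$ and $D'=D\setminus u$. The set $D'$ consists of the cells $(i',j)$ with $i'<i$, and of all cells of $\la$ in the columns to the right of column $j$. In particular, all values of $F$ are at most $\la'_j$. For a permutation $p$ of $D$, let $p'$ be the permutation of $D'$ obtained by deleting $u$ from its cycle. We divide the triples $(p,q,F)$ into four types.\smallskip

Suppose first that at least one of $p,q$ fixes $u$. Then $(pq)'=p'q'$, so $(p',q',F|_{D'})$ belongs to $Y(D')$. The triples lying over a given element of $Y(D')$ are the following.
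\begin{itemize}
\item[(0)] Both $p$ and $q$ fix $u$. Then $F(u)$ is an arbitrary $i'\in[\la'_j]$, and the sign is unchanged.
\item[(1)] Only $q$ moves $u$. Then $q(u)=(i',j)$ for an arbitrary $i'<i$, and the sign is reversed.
\item[(2)] Only $p$ moves $u$. Then $p(u)=(i,j')$ for an arbitrary $j'$ with $j<j'\le\la_i$, and the sign is unchanged.
\end{itemize}
In types (1) and (2) we have $pq(u)\ne u$, so $F(u)=F(pq(u))$ is forced. This value is allowed, because it is at most $\la'_j$.

For each $i'<i$, pair the triple of type (0) with the triple of type (1) having the same $i'$. Associate the cell $(i',j)$ with the triple of type (0) for $i'\ge i$, and the cell $(i,j')$ with the triple of type (2). These cells are exactly those of $Hk(u)$. So the unpaired triples of these three types form $Hk(u)\times Y(D')$, with the right signs.\smallskip

It remains to cancel the triples of type (3), in which both $p$ and $q$ move $u$. Put
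\[
w=q(u)=(i',j),\qquad v=p^{-1}(u)=(i,j'),\qquad z=(i',j').
\]
Here $i'<i$ and $j'>j$. The fourth corner $z$ of this rectangle lies above $v$, so it is a cell of $D$. Define
\[
p^*=p\circ(w\ z),\qquad q^*=(v\ z)\circ q,\qquad F^*(u)=F(p(z)),\qquad F^*=F\text{ on }D'.
\]
Then $p^*$ preserves rows, $q^*$ preserves columns, $\sgn q^*=-\sgn q$, and $F^*(u)\le\la'_j$. The products $pq$ and $p^*q^*$ differ only at three points:
\[
\begin{array}{lll}
pq: & q^{-1}(v)\mapsto u\mapsto p(w),\quad & q^{-1}(z)\mapsto p(z),\\[2pt]
p^*q^*:\quad & q^{-1}(v)\mapsto p(w), & q^{-1}(z)\mapsto u\mapsto p(z).
\end{array}
\]
The cells $p(w),p(z)$ are in row $i'$ and the cells $q^{-1}(v),q^{-1}(z)$ are in column $j'$, so none of them is $u$. Thus $p^*q^*$ is obtained from $pq$ by taking $u$ out of its cycle and inserting it before $p(z)$. It follows that $F^*$ is constant on the cycles of $p^*q^*$, and $(p^*,q^*,F^*)\in Y(D)$.

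We still have $q^*(u)=w$ and $p^*(v)=u$. So the new triple is of type (3), with the same rectangle. Applying the construction again restores $p$ and $q$, and gives $u$ the value $F^*(p^*(z))=F(p(w))=F(u)$. We have a sign reversing involution on type (3), as required.

Finally $Y(\emptyset)$ is one positive point. Removing the cells one after the other gives $Y(\la)\approx\prod_uHk(u)=HT(\la)$.\qed

\begin{thebibliography}{99}

\bibitem{BM} O. Bernardi and A. H. Morales.
Bijections and symmetries for the factorizations of the long cycle.
{\em Adv. in Appl. Math.}, 50:702--722, 2013.

\bibitem{Ber} E. Bertram.
Even permutations as a product of two conjugate cycles.
{\em J. Combin. Theory Ser. A}, 12:368--380, 1972.

\bibitem{Fan} W. Fang.
Bijective proofs of character evaluations using the trace forest of jeu de taquin.
{\em S\'em. Lothar. Combin.}, 72:B72e, 2015.

\bibitem{FP} D. Feldman and J. Propp.
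Producing new bijections from old.
{\em Adv. Math.}, 113:1--44, 1995.

\bibitem{FZ} D. Foata and D. Zeilberger.
Combinatorial proofs of Capelli's and Turnbull's identities from classical invariant theory.
{\em Electron. J. Combin.}, 1:R1, 1994.

\bibitem{Fom} S. Fomin.
Schensted algorithms for dual graded graphs.
{\em J. Algebraic Combin.}, 4:5--45, 1995.

\bibitem{FS} G. Frobenius and I. Schur.
\"Uber die reellen Darstellungen der endlichen Gruppen.
{\em Sitzungsber. Preuss. Akad. Wiss.}, 186--208, 1906.

\bibitem{GM} A. Garsia and S. Milne.
A Rogers--Ramanujan bijection.
{\em J. Combin. Theory Ser. A}, 31:289--339, 1981.

\bibitem{GN} D. Gouyou-Beauchamps and P. Nadeau.
Signed enumeration of ribbon tableaux: an approach through growth diagrams.
{\em J. Algebraic Combin.}, 36:67--102, 2012. Section numbers refer to arXiv:0911.3381.

\bibitem{IPP} C. Ikenmeyer, I. Pak and G. Panova.
Positivity of the symmetric group characters is as hard as the polynomial time hierarchy.
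arXiv:2207.05423.

\bibitem{JK} G. James and A. Kerber.
{\em The representation theory of the symmetric group}.
Addison-Wesley, 1981.

\bibitem{KL} A. Khanna and N. A. Loehr.
A local framework for proving combinatorial matrix inversion theorems.
arXiv:2505.10783.

\bibitem{Knu} D. E. Knuth.
Permutations, matrices, and generalized Young tableaux.
{\em Pacific J. Math.}, 34:709--727, 1970.

\bibitem{LZ} S. K. Lando and A. K. Zvonkin.
{\em Graphs on surfaces and their applications}.
With an appendix by D. Zagier. Springer, 2004.

\bibitem{Loe} N. A. Loehr.
Abacus proofs of Schur function identities.
{\em SIAM J. Discrete Math.}, 24:1356--1370, 2010.

\bibitem{NPS} J.-C. Novelli, I. Pak and A. V. Stoyanovskii.
A direct bijective proof of the hook-length formula.
{\em Discrete Math. Theor. Comput. Sci.}, 1:53--67, 1997.

\bibitem{SV} G. Schaeffer and E. Vassilieva.
A bijective proof of Jackson's formula for the number of factorizations of a cycle.
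{\em J. Combin. Theory Ser. A}, 115:903--924, 2008.

\bibitem{Sch} C. Schensted.
Longest increasing and decreasing subsequences.
{\em Canad. J. Math.}, 13:179--191, 1961.

\bibitem{ShW} M. Shimozono and D. E. White.
Color-to-spin ribbon Schensted algorithms.
{\em Discrete Math.}, 246:295--316, 2002.

\bibitem{StW} D. W. Stanton and D. E. White.
A Schensted algorithm for rim hook tableaux.
{\em J. Combin. Theory Ser. A}, 40:211--247, 1985.

\bibitem{Wh1} D. E. White.
A bijection proving orthogonality of the characters of $S_n$.
{\em Adv. in Math.}, 50:160--186, 1983.

\bibitem{Wh2} D. E. White.
Orthogonality of the characters of $S_n$.
{\em J. Combin. Theory Ser. A}, 40:265--275, 1985.

\end{thebibliography}
\end{document}
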